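\documentclass[10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sa}{sa}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}

\title[Positive Pl\"ucker certificates for strictly antipodal pairs]
{Positive Pl\"ucker certificates\\ for strictly antipodal pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for all large $n$, the maximum number of strictly antipodal pairs among $n$ points in~$\RR^3$ is exactly $\lfloor (n^2+n-2)/3\rfloor$. This settles, in a sharper form, a conjecture of Makai, Martini, Nguy\^en, Soltan and Talata. The best published upper bound was $(2/5+o(1))n^2$. Parts of the proof resemble Pfeifle's non-realizability certificates, in which Pl\"ucker relations are combined into a vanishing sum of positive terms. We also obtain the asymptotic value $n^2/3$ for two quantities studied by Swanepoel and Valtr: the maximum number of unit distances in a strictly convex three-dimensional normed space, and the maximum number of convexly independent midpoints in~$\RR^3$.
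\end{abstract}

\maketitle

\section{Introduction}

Two points of a finite set $X\subset\RR^3$ are \emph{strictly antipodal} if some linear function has one of them as its only maximizer in~$X$ and the other as its only minimizer. Let $\sa(n)$ be the largest number of such pairs in a set of $n$ points. Makai, Martini, Nguy\^en, Soltan and Talata \cite[Conjecture~I]{MMNST} conjectured that $\sa(n)=n^2/3+O(n)$. We will show (Theorem~\ref{thm:main}) that
\[
 \sa(n)\ =\ \Phi(n)\ :=\ \Big\lfloor\frac{n^2+n-2}{3}\Big\rfloor
 \qquad\text{for all sufficiently large } n .
\]

Our tool has a parallel in Pfeifle's work on simplicial spheres \cite{Pfeifle}. He refutes a supposed convex realization by adding up Pl\"ucker relations in such a way that the determinants of unknown sign cancel, and only terms that convexity forces to be positive remain. We give similar certificates for small configurations that occur in every point set with too many strictly antipodal pairs.

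\subsection{A first certificate}

In the simplest case there are two relations and one unknown sign.

\begin{example}\label{ex:first}
Let $s_1,\dots,s_4$ be segments in $\RR^3$, any three of which have linearly independent directions. Call them \emph{separated} if for every partition $\{i,j\}\cup\{k,l\}$ of the indices, some linear function is constant on~$s_i$, constant on~$s_j$, and larger on both than anywhere on $s_k\cup s_l$.

Choose nonzero direction vectors with $t_1+t_2+t_3+t_4=0$. Every vector can be written as $d=\sum_i\lambda_i(d)\,t_i$ for suitable linear forms~$\lambda_i$. The form $\ell_{kl}=\lambda_k-\lambda_l$ is a nonzero multiple of $\det(t_i,t_j,\cdot)$, and in this normalization the $3$-term Pl\"ucker relations read $\ell_{jk}+\ell_{kl}-\ell_{jl}=0$.

If the segments are separated, the function belonging to $\{i,j\}$ is a positive multiple of $\ell_{kl}$ or of~$\ell_{lk}$. Draw an arrow $k\to l$ in the first case and $l\to k$ in the second. For points $a_i\in s_i$ we then know that
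\begin{equation}\label{eq:arrow}
 \ell_{kl}(a_i-a_k)>0\quad\text{and}\quad \ell_{kl}(a_i-a_l)>0
 \qquad\text{whenever } k\to l \text{ and } i\notin\{k,l\}.
\end{equation}
Suppose that $1\to2\to4$ and $1\to3\to4$, and put $d=a_3-a_2$. In the two relations
\[
 \ell_{12}(d)+\ell_{24}(d)-\boxed{\ell_{14}(d)}=0,
 \qquad
 \ell_{13}(-d)+\ell_{34}(-d)+\boxed{\ell_{14}(d)}=0,
\]
the sign of the boxed term is unknown, and the other four terms are positive by~\eqref{eq:arrow}. Adding the relations gives a contradiction, so this pattern of arrows cannot occur. \hfill$\square$
\end{example}

\subsection{Three arcs and a point}

The lower bound is due to Csik\'os, Kiss, Swanepoel and de~Wet \cite[Theorem~3]{CKSW}; see also \cite[Section~1]{MMNST}. We include coordinates for completeness.

\begin{proposition}\label{prop:lower}
For $n\ge4$ we have $\sa(n)\ge\lfloor (n-1)^2/3\rfloor+n-1=\Phi(n)$.
\end{proposition}

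\begin{proof}
Take the point $u=(\frac1{20},\frac1{20},\frac1{20})$ and, for $|s|\le\varepsilon$ with $\varepsilon$ small, the arcs
\[
 a(s)=(1-s^2,\ s^2,\ \tfrac12+s),\quad
 b(s)=(s^2,\ \tfrac12+s,\ 1-s^2),\quad
 c(s)=(\tfrac12+s,\ 1-s^2,\ s^2).
\]
The coordinate $x$ has a nondegenerate maximum at $a(0)$ and a nondegenerate minimum at~$b(0)$. Its values at $u$ and~$c(0)$ lie strictly in between. Some linear function close to~$x$ annihilates the tangent vectors at $a(s)$ and~$b(s')$. It is still strictly concave along~$a$ and strictly convex along~$b$, so these two points are strictly antipodal.

The function $x+y/4+3sz/2$ has its only maximum on the first arc at~$a(s)$. Its values on $a$, $b$, $c$ and~$u$ are close to $1$, $\frac18$, $\frac34$ and~$\frac1{16}$. Thus $a(s)$ and $u$ are strictly antipodal.

The configuration is invariant under cyclic shifts of the coordinates. It remains to distribute $n-1$ points among the three arcs as evenly as possible.
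\end{proof}

Most of the paper is devoted to the matching upper bound. Its consequences for normed spaces appear in Corollary~\ref{cor:norms}. In Theorem~\ref{thm:midpoints} we return to Example~\ref{ex:first} and use it to count convexly independent midpoints.

\section{Motivation and overview}

\subsection{How many vertices can a difference body have?}

Let $P=\conv X$. The points $u,v\in X$ are strictly antipodal exactly when $u-v$ is a vertex of the difference body $P-P$. Counting strictly antipodal pairs is therefore the upper bound problem for difference bodies. It goes back to Gr\"unbaum \cite{Grunbaum}, as does the result that the largest set of pairwise strictly antipodal points in~$\RR^3$ has five elements.

Makai and Martini \cite{MM} proved $\lfloor n^2/3\rfloor\le\sa(n)\le 7n^2/16$, which disproved a conjecture of Gr\"unbaum. They in turn conjectured $\sa(n)=n^2/3+O(1)$, and this was refuted by the construction in Proposition~\ref{prop:lower}. The revised conjecture $n^2/3+O(n)$ appears in~\cite{MMNST}, together with the upper bound $2n^2/5+O(n^c)$ for some $c<2$.

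The closest earlier work is \cite{CKSW}. Call a family of disjoint sets \emph{strictly antipodal} if any two points from different members are strictly antipodal in the union. It is shown in~\cite{CKSW} that such a family in~$\RR^3$ cannot consist of four $C^1$~arcs, or of six sufficiently large sets. The constant $2/5$ comes from the second statement. To reach $1/3$ one has to exclude four large sets without any smoothness. To reach the exact value one must also exclude families in which some members have only one or two points.

\subsection{Pl\"ucker relations}

We use Cramer's rule in two dual forms.
\begin{itemize}
\item Five points in $\RR^3$ are affinely dependent, and an affine function can be applied to the dependence.
\item Four linear forms on $\RR^3$ are linearly dependent, and so are three forms that annihilate a common nonzero vector. The dependence can be evaluated on the difference of two points.
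\end{itemize}
Written with determinants, these are Grassmann--Pl\"ucker relations. A combination of them whose terms are all positive is a \emph{final polynomial} in the sense of Bokowski and Sturmfels~\cite{BS}. In~\cite{Pfeifle} the known signs come from the facets of a sphere. Here they come from pairs of parallel supporting planes. We will choose coordinates in which the relations can be checked by expanding a single line.

\subsection{Overall strategy}

A certificate refutes one finite configuration, whereas we need a statement about all large~$n$. Three steps bridge this gap.
\begin{enumerate}
\item In a large complete bipartite graph of strictly antipodal pairs, we find two points on each side that can be supported simultaneously. These \emph{twins} take over the role of the tangent lines in~\cite{CKSW}.
\item The twins provide coordinates for any small set of common neighbors of the bipartite graph. In these coordinates, positivity certificates show that the set induces a forest of a very restricted kind.
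\item A stability argument shows that a large graph with this local property has at most $\Phi(n)$ edges.
\end{enumerate}

\section{Technical apparatus}

\subsection{Notation}

Let $Y\subset\RR^3$ be finite. Two disjoint nonempty sets $T,L\subset Y$ are \emph{opposite in~$Y$} if some affine function~$f$ has $T$ as its set of maximizers in~$Y$ and $L$ as its set of minimizers. We call $f$ a \emph{witness}. The relation is symmetric, and it survives the deletion of points outside $T\cup L$.

The graph $G(X)$ has vertex set~$X$, and its edges are the strictly antipodal pairs. A small perturbation of~$X$ destroys no edge. For upper bounds we may therefore assume that $X$ is \emph{generic}: no four points are coplanar, and any three disjoint pairs of points span linearly independent directions.

\begin{definition}
A set $S$ of vertices of a graph is \emph{$t$-supported} if the common neighbors of~$S$ span a subgraph containing the complete bipartite graph~$K_{t,t}$.
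\end{definition}

\subsection{Twins}

By a \emph{cone} we mean a set of affine functions on~$\RR^3$ that is defined by finitely many homogeneous linear equations and strict homogeneous linear inequalities.

\begin{lemma}\label{lem:twins}
For every $r$ there is an $N(r)$ with the following property. Let $\mathcal K$ be a family of at most $r$ cones, each defined by at most $r$ conditions, and let $B\subset\RR^3$ be a finite set of at least $N(r)$ points. Suppose that for all $K\in\mathcal K$ and $b\in B$, some $f\in K$ is positive at~$b$ and has $b$ as its only maximizer in~$B$. Then there are distinct $b,b'\in B$ such that every $K\in\mathcal K$ contains a function $h$ with $h(b)=h(b')>0$.
\end{lemma}

\begin{proof}
Relaxing the strict inequalities of $K$ to weak ones gives a polyhedral cone $\overline K$ in a $4$-dimensional space, and $K+\overline K\subset K$. Fix a set of generators for each~$\overline K$. Their total number can be bounded in terms of~$r$. Color each point of~$B$ by the set of generators that are positive on it. If $N(r)$ is large, two points $b,b'$ receive the same color.

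Let $K\in\mathcal K$, and let $f,f'\in K$ be the functions that the hypothesis provides for $b$ and~$b'$. Since $f(b)>0$, some generator $g$ of~$\overline K$ is positive at~$b$, and hence also at~$b'$.

If $g(b)<g(b')$, choose $\lambda>0$ such that $h=g+\lambda f$ has $h(b)=h(b')$. Then $h\in K$ and $h(b)>0$. The case $g(b)>g(b')$ is symmetric. If $g(b)=g(b')$, choose $\lambda,\lambda'>0$ such that $\lambda f+\lambda'f'$ takes equal values at $b$ and~$b'$, and add a small positive multiple of this function to~$g$.
\end{proof}

\subsection{A normal form}

We write $(x_a,y_a,z_a)$ for the coordinates of a point~$a$.

\begin{proposition}\label{prop:normal}
There is an absolute constant $t$ with the following property. Let $X$ be generic, and let $S$ be a $t$-supported set in $G(X)$ with $1\le|S|\le6$. Then there are common neighbors $b,c$ of~$S$, and affine coordinates with $b=(0,0,1)$ and $c=(0,0,0)$, such that for every $a\in S$:
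\begin{enumerate}
\item[(N1)] $y_a>0$ and $0<z_a<1$;
\item[(N2)] some function $\varphi_a=\sigma_a x+1-z$ is positive on $S\cup\{c\}$ and has $a$ as its only maximizer there;
\item[(N3)] some function $\psi_a=\tau_a y+z$ is positive on $S\cup\{b\}$ and has $a$ as its only maximizer there.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B$ and $C$ be the sides of a $K_{t,t}$ in the common neighborhood of~$S$. We apply Lemma~\ref{lem:twins} twice. Shrink $C$ to a constant size that suffices for the second application, and take $t$ large enough for the first.

First let $Y=S\cup C$. For each $v\in Y$ consider the cone
\[
 \{f:\ f(v)<f(w)<0 \text{ for all } w\in Y\setminus\{v\}\}.
\]
Every point of $B$ is strictly antipodal to~$v$. A witness, shifted so that $0$ lies between its two largest values on~$X$, satisfies the hypothesis of the lemma. We obtain $b,b'\in B$ such that $\{b,b'\}$ is opposite in $Y\cup\{b,b'\}$ to every single point of~$Y$.

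Next let $Y'=S\cup\{b,b'\}$. Let $L$ range over $\{b,b'\}$ and the singletons in~$S$, and consider the cones
\[
 \{f:\ f \text{ is constant on } L,\ \ f(L)<f(w)<0 \text{ for all } w\in Y'\setminus L\}.
\]
Every point of $C$ is opposite to every $L$ in $Y'\cup C$, so the lemma yields twins $c,c'\in C$. In $S\cup\{b,b',c,c'\}$, the sets $\{b,b'\}$ and $\{c,c'\}$ are now opposite to each other and to every point of~$S$.

Let $z$ be the witness that equals $1$ on $b,b'$ and $0$ on $c,c'$. Then $0<z_a<1$ for $a\in S$. Writing brackets for determinants of homogeneous coordinates, put $x=[b\,b'\,c\ \cdot\,]$ and $y=[c\,c'\,b\ \cdot\,]$. Since $b,b',c,c'$ are not coplanar, $(x,y,z)$ are affine coordinates, in which
\[
 b=(0,0,1),\quad b'=(0,*,1),\quad c=(0,0,0),\quad c'=(*,0,0)
\]
with nonzero entries~$*$. The witness for $\{a\}$ and $\{b,b'\}$, normalized to be $0$ at~$b$ and $1$ at~$c$, has the form required in~(N2). In the same way we get~(N3).

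It remains to arrange that $y>0$ on~$S$. From $\varphi_a(a)>\varphi_a(c)$ and $\psi_a(a)>\psi_a(b)$ we get
\begin{equation}\label{eq:signs}
 \sigma_ax_a>z_a>0,\qquad \tau_ay_a>1-z_a>0 .
\end{equation}
Suppose that $u,v\in S$ satisfy $x_ux_v<0$. Then \eqref{eq:signs} and $\varphi_u(v)>0$ give $z_u|x_v|<(1-z_v)|x_u|$. Likewise $z_v|x_u|<(1-z_u)|x_v|$, and multiplying the two inequalities yields $z_u+z_v<1$. Exchanging the roles of the two pairs of twins replaces $(x,y,z)$ by $(y,x,1-z)$, so $y_uy_v<0$ implies $z_u+z_v>1$.

Thus no two points of $S$ differ in the signs of both $x$ and~$y$. It follows that one of these two coordinates has constant sign on~$S$. After exchanging the twins and changing a sign if necessary, $y$ is positive on~$S$.
\end{proof}

The normal form is preserved if we change the signs of $x$ and of all~$\sigma_a$. It also orders the points of~$S$ in several compatible ways.

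\begin{observation}\label{obs:order}
In the normal form, the following hold on~$S$.
\begin{enumerate}
\item We have $\sigma_ax_a>0$ and $\tau_a>0$. For $u\ne v$, both $(\sigma_u-\sigma_v)(x_u-x_v)$ and $(\tau_u-\tau_v)(y_u-y_v)$ are positive.
\item The values $z_a$ are distinct. As $z$ increases, $y$ strictly decreases and $y/(1-z)$ strictly increases.
\item If $x_ux_v>0$ and $|x_u|<|x_v|$, then $z_u<z_v$. Consequently $x/y$ strictly increases with~$x$.
\end{enumerate}
\end{observation}

\begin{proof}
(1) The first claims follow from~\eqref{eq:signs}. For the others, add $\varphi_u(u)>\varphi_u(v)$ to $\varphi_v(v)>\varphi_v(u)$, and do the same for~$\psi$.

(2) If $u\neq v$ and $z_u\le z_v$, then $\psi_u(u)>\psi_u(v)$ forces $y_u>y_v$. By symmetry this excludes $z_u=z_v$. Moreover, $\tau_v(y_u-y_v)<z_v-z_u$ and $\tau_vy_v>1-z_v$. Dividing gives $y_u/y_v<(1-z_u)/(1-z_v)$.

(3) We have $z_v-z_u>\sigma_u(x_v-x_u)>0$. The last claim now follows from~(2) and (N1).
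\end{proof}

\section{The certificates}

In the next two lemmas, $S$, $b$ and $c$ are in the normal form of Proposition~\ref{prop:normal}. By Observation~\ref{obs:order}(1), the points of~$S$ have distinct $x$-coordinates.

\subsection{No point has neighbors on both sides}

\begin{lemma}\label{lem:three}
If $u,a,v\in S$ satisfy $x_u<x_a<x_v$, then $a$ is not adjacent to both $u$ and~$v$ in $G(X)$.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:order}(3), the vector $(x_a,y_a)$ is a positive combination of $(x_u,y_u)$ and $(x_v,y_v)$. The affine dependence of $a,u,v,b,c$ therefore has the form
\begin{equation}\label{eq:five}
 a=\lambda_uu+\lambda_vv+\lambda_bb+\lambda_cc,
 \qquad \lambda_u+\lambda_v+\lambda_b+\lambda_c=1,\qquad \lambda_u,\lambda_v>0 .
\end{equation}
Suppose that $a$ is adjacent to $u$ and~$v$, and hence to every $w\in\{u,v,b,c\}$. Apply to~\eqref{eq:five} a witness that equals $1$ at~$a$ and $0$ at~$w$. Its other values lie in $(0,1)$, so
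\begin{equation}\label{eq:omit}
 \sum_{w'\in\{u,v,b,c\}\setminus\{w\}}\max(\lambda_{w'},0)\ >\ 1
 \qquad\text{for each } w\in\{u,v,b,c\}.
\end{equation}
In particular, $\lambda_b$ and $\lambda_c$ are not both nonnegative.

\smallskip\noindent
\emph{Case 1: $\lambda_b,\lambda_c\le0$.} Then $\lambda_u,\lambda_v>1$ by~\eqref{eq:omit}, so $y_a=\lambda_uy_u+\lambda_vy_v$ exceeds $y_u$ and~$y_v$. Put $\rho_w=(1-z_w)/y_w$ for $w\in S$. By Observation~\ref{obs:order}(2), $\rho_a$ exceeds $\rho_u$ and~$\rho_v$. Applying the affine function $1-z-\rho_ay$ to~\eqref{eq:five} gives
\[
 \lambda_uy_u(\rho_a-\rho_u)+\lambda_vy_v(\rho_a-\rho_v)+(-\lambda_c)\ =\ 0 .
\]
The left side is positive, a contradiction.

\smallskip\noindent
\emph{Case 2: $\lambda_b<0<\lambda_c$.} By~\eqref{eq:omit}, any two of $\lambda_u,\lambda_v,\lambda_c$ have sum greater than~$1$. Put $\sigma_c=0$ and $\varphi_c=1-z$, so that (N2) also holds for~$c$. The numbers $\sigma_a,\sigma_u,\sigma_v,\sigma_c$ are distinct. We can therefore write $\{u,v,c\}=\{w,w',w''\}$ with $\sigma_w$ strictly between $\sigma_a$ and~$\sigma_{w'}$.

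The $3$-term relation among $\varphi_a,\varphi_w,\varphi_{w'}$ now expresses $\varphi_w$ as a convex combination of $\varphi_a$ and $h:=\varphi_{w'}$. Since $\varphi_w(w)>\varphi_w(a)$ and $\varphi_a(w)<\varphi_a(a)$, we get $h(w)>h(a)$. Applying $h$ to~\eqref{eq:five} and using $h(b)=0$ gives
\[
 \lambda_w\big(h(w)-h(a)\big)+\lambda_{w'}\big(h(w')-h(a)\big)+\lambda_{w''}h(w'')+(\lambda_w+\lambda_{w'}-1)\,h(a)\ =\ 0 .
\]
All four terms are positive, a contradiction.

\smallskip\noindent
\emph{Case 3: $\lambda_c<0<\lambda_b$.} Argue as in Case~2, with $b$ and $c$ exchanged and with the functions~$\psi$ in place of~$\varphi$. Here $\tau_b=0$ and $\psi_b=z$.
\end{proof}

\subsection{Every edge contains an extreme point}

\begin{lemma}\label{lem:four}
Every edge of $G(X)$ inside $S$ contains the point of~$S$ with the largest $x$-coordinate or the point with the smallest.
\end{lemma}

\begin{proof}
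Suppose that the edge $uv$ contains neither. Let $f=px-qy+rz$ be a witness, with maximum at~$u$ and minimum at~$v$. After replacing $(f,u,v)$ by $(-f,v,u)$ we may assume $q\ge0$, and after changing the sign of~$x$ we may assume $p\ge0$. Choose $u',w\in S$ with
\[
 x_{u'}>x_u,\qquad x_w<x_v .
\]

We have $f(u)>\max\{f(b),f(c)\}=\max\{r,0\}\ge rz_u$, so $px_u>qy_u\ge0$. Hence $p>0$ and $x_u>0$. By Observation~\ref{obs:order}, $z_{u'}>z_u$ and $y_{u'}<y_u$. Now $f(u')<f(u)$ forces $r<0$, and we scale $f$ so that
\[
 f=px-qy-z .
\]
The inequality $f(u')<f(u)$ becomes $p(x_{u'}-x_u)+q(y_u-y_{u'})<z_{u'}-z_u$. By (N2) and~(N3), its right side is smaller than both $\sigma_{u'}(x_{u'}-x_u)$ and $\tau_u(y_u-y_{u'})$. Therefore
\begin{equation}\label{eq:pq}
 0<p<\sigma_{u'},\qquad 0\le q<\tau_u .
\end{equation}

\smallskip\noindent
\emph{Case 1: $z_w<z_v$.} Then $y_w>y_v$. From $f(w)>f(v)$ and $\varphi_v(v)>\varphi_v(w)$ we get
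\[
 p(x_v-x_w)<z_v-z_w<\sigma_v(x_v-x_w).
\]
Thus $\theta=p/\sigma_v$ lies in $(0,1)$, and $\theta'=q/\tau_u$ lies in $[0,1)$. The relation among $f,\varphi_v,\psi_u$ and~$z$ is
\[
 f-\theta\varphi_v+\theta'\psi_u=(\theta+\theta'-1)z-\theta .
\]
Take the difference of its values at $u$ and~$v$, and use $f(c)-f(b)=1$. This gives
\begin{multline*}
 \big(f(u)-f(c)\big)+\big(f(b)-f(v)\big)
 +\theta\big(\varphi_v(v)-\varphi_v(u)\big)
 +\theta'\big(\psi_u(u)-\psi_u(v)\big)\\
 +\big(1-(\theta+\theta'-1)(z_u-z_v)\big)\ =\ 0 .
\end{multline*}
The last term is positive because $|\theta+\theta'-1|<1$ and $|z_u-z_v|<1$. The other terms are nonnegative, a contradiction.

\smallskip\noindent
\emph{Case 2: $z_w>z_v$.} Now $\sigma_w(x_w-x_v)>z_w-z_v>0$, so $\sigma_w<0$. Put
\[
 \kappa=-p/\sigma_w>0,\qquad \eta=q/\tau_w\ge0,\qquad \omega=\eta-1-\kappa .
\]
The relation among $f,\varphi_w,\psi_w$ and~$z$ is $f+\kappa\varphi_w+\eta\psi_w=\kappa+\omega z$. The difference of its values at $w$ and~$v$ is
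\begin{equation}\label{eq:node1}
 \big(f(w)-f(v)\big)+\kappa\big(\varphi_w(w)-\varphi_w(v)\big)+\eta\big(\psi_w(w)-\psi_w(v)\big)-\boxed{\omega}\,(z_w-z_v)\ =\ 0 .
\end{equation}
Hence $\omega>0$, and in particular $\eta>1$. With~\eqref{eq:pq} this gives $\tau_w<q<\tau_u$, so $y_w<y_u$ by Observation~\ref{obs:order}(1).

The same quantity $\omega$ occurs with the opposite sign in the following identity, which is verified by substituting the definitions:
\begin{multline}\label{eq:node2}
 \big(f(u)-f(c)\big)+\kappa\varphi_w(u)+q(y_u-y_w)+\eta\big(\psi_w(w)-\psi_w(b)\big)
 +\kappa\big(\varphi_w(w)-\varphi_w(c)\big)\\
 +(px_w+1-z_w)+(1+\kappa)z_u+\boxed{\omega}\,(1-z_w)\ =\ 0 .
\end{multline}
By~\eqref{eq:pq}, the term $px_w+1-z_w$ is a convex combination of the positive numbers $\varphi_{u'}(w)$ and $1-z_w$. So every term of~\eqref{eq:node2} is positive, a contradiction.
\end{proof}

\subsection{The resulting local property}

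\begin{theorem}\label{thm:local}
There is an absolute constant $t$ such that for every finite $X\subset\RR^3$, the graph $G(X)$ has the following property:
\begin{quote}
$(\mathrm P_t)$\quad Every $t$-supported set of at most six vertices induces a forest without three disjoint edges.
\end{quote}
\end{theorem}

\begin{proof}
The property passes to subgraphs, so we may assume that $X$ is generic. Put the set into normal form. By Lemma~\ref{lem:four}, its two extreme points meet all of its edges. By Lemma~\ref{lem:three}, each of its other points is adjacent to at most one of these two.
\end{proof}

In particular, $G(X)$ contains neither $K_{2,2,t,t}$ nor $K_{1,1,1,t,t}$. The construction in Proposition~\ref{prop:lower} shows that it can contain $K_{1,t,t,t}$ for every~$t$.

\section{Results}

\subsection{Strictly antipodal pairs}

We need two classical facts about a fixed graph~$H$ and $H$-free graphs on $n\to\infty$ vertices.
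\begin{itemize}
\item If $H$ has chromatic number $k+1\ge 2$, they have at most $(1-1/k+o(1))n^2/2$ edges (Erd\H os and Stone~\cite{ES}).
\item If $H$ has chromatic number~$4$ and they have at least $(1/3-o(1))n^2$ edges, then they can be made tripartite by deleting $o(n^2)$ edges (the stability theorem of Erd\H os and Simonovits~\cite{Simonovits}).
\end{itemize}

\begin{theorem}\label{thm:main}
For all sufficiently large $n$, the maximum number of strictly antipodal pairs among $n$ points in $\RR^3$ is $\Phi(n)=\lfloor(n^2+n-2)/3\rfloor$. The maximum number of vertices of $P-P$, over all $3$-polytopes~$P$ with $n$ vertices, is~$2\Phi(n)$.
\end{theorem}

\begin{proof}
All points in Proposition~\ref{prop:lower} are vertices of their convex hull, so both lower bounds hold. By Theorem~\ref{thm:local}, it suffices to show that a graph with property $(\mathrm P_t)$ on $n$ vertices has at most $\Phi(n)$ edges when $n$ is large. Assume that there are arbitrarily large counterexamples.

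\smallskip\noindent
\emph{Step 1: an almost complete tripartite graph.}
Start from a counterexample on $n_0$ vertices. As long as the current graph, of order~$n$, has a vertex of degree less than $\Phi(n)-\Phi(n-1)$, delete that vertex. Each deletion raises the excess of the number of edges over~$\Phi$ by at least one. The process therefore stops at an order~$n$ with $\binom n2\ge n_0-n$. We obtain a sequence of counterexamples~$G$ with $n\to\infty$ and minimum degree at least $2n/3-1$. Asymptotic notation refers to this sequence, and we pass to subsequences freely.

Since $G$ contains no $K_{2,2,t,t}$, the stability theorem applies. Choose a partition $V_1,V_2,V_3$ of the vertices with as few edges inside the classes as possible. There are $o(n^2)$ such edges. As $G$ has more than $\Phi(n)$ edges, it follows that $|V_i|=n/3+o(n)$, and that only $o(n^2)$ pairs from different classes are non-adjacent. By the Erd\H os--Stone theorem, any two sets of size $\Omega(n)$ in different classes span a~$K_{t,t}$. A cycle either has at most six vertices or contains three disjoint edges, so $(\mathrm P_t)$ implies:
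\begin{quote}
$(*)$\quad If any six or fewer vertices of a set $W$ have $\Omega(n)$ common neighbors in each of two classes, then $W$ induces a forest without three disjoint edges.
\end{quote}

For a vertex $v$, let $N_i(v)$ be its set of neighbors in~$V_i$, and put $d_i(v)=|N_i(v)|/|V_i|$. The bound on the minimum degree gives
\begin{equation}\label{eq:degree}
 d_1(v)+d_2(v)+d_3(v)\ \ge\ 2-o(1).
\end{equation}
Call $N_1(v)\times N_2(v)\times N_3(v)$ the \emph{box} of~$v$. The boxes of two distinct vertices meet in $o(n^3)$ triples. Otherwise the two vertices would have $\Omega(n)$ common neighbors in every class. Two of these common neighbors in~$V_1$ could be chosen adjacent to all but $o(n)$ vertices of $V_2\cup V_3$, and the resulting $4$-cycle would contradict~$(*)$.

\smallskip\noindent
\emph{Step 2: boundedly many vertices meet all edges inside the classes.}
Call $v$ \emph{heavy} if $d_i(v)\ge1/100$ for all~$i$. The box of a heavy vertex fills at least a $10^{-6}$ fraction of $V_1\times V_2\times V_3$. Since the boxes are almost disjoint, there are at most $10^6$ heavy vertices for large~$n$.

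By the choice of the partition, every vertex has no more neighbors in its own class than in either of the others. A non-heavy $v\in V_i$ thus has $d_i(v)\le1/100+o(1)$. By~\eqref{eq:degree}, it is adjacent to at least $98\%$ of each of the other classes. So $(*)$ applies to the non-heavy vertices of~$V_i$. A maximal matching among them has at most four endpoints, and these meet all edges among them.

Let $U$ consist of the heavy vertices and these endpoints, for $i=1,2,3$. Then $U$ has bounded size and meets every edge inside a class. By~\eqref{eq:degree}, every vertex outside~$U$ is adjacent to all but $o(n)$ vertices of the other two classes, uniformly in the vertex.

\smallskip\noindent
\emph{Step 3: the vertices of $U$.}
We may assume that $U$ is a fixed set and that $d_i(u)$ tends to a limit $\delta_i(u)$ for all $u\in U$ and all~$i$. Since $G-U$ is tripartite, the number of edges of~$G$ is at most
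\[
 \frac{(n-|U|)^2}3+\sum_{u\in U}\deg u
 \ =\ \frac{n^2}3+\frac n3\sum_{u\in U}\big(\delta_1(u)+\delta_2(u)+\delta_3(u)-2\big)+o(n).
\]
We compare this with $\Phi(n)=n^2/3+n/3+O(1)$, and use again that the boxes are almost disjoint:
\[
 \sum_{u\in U}\big(\delta_1(u)+\delta_2(u)+\delta_3(u)-2\big)\ \ge\ 1\ \ge\ \sum_{u\in U}\delta_1(u)\delta_2(u)\delta_3(u).
\]
On the other hand, numbers in $[0,1]$ satisfy
\[
 \delta_1\delta_2\delta_3-(\delta_1+\delta_2+\delta_3-2)
 \ =\ (1-\delta_1)(1-\delta_2)+(1-\delta_1\delta_2)(1-\delta_3)\ \ge\ 0 ,
\]
with equality only if at least two of them equal~$1$. Hence equality holds throughout. Every $u\in U$ has $\delta_i(u)=1$ for at least two indices~$i$, and some $u_0\in U$ has $\delta_i(u_0)>0$ for all three.

\smallskip\noindent
\emph{Step 4: the exact count.}
Remove $u_0$, and move each other $u\in U$ to a class such that $\delta_i(u)=1$ for the two remaining classes. This gives a partition $W_1,W_2,W_3$ of the vertices of $G-u_0$ in which every vertex is adjacent to all but $o(n)$ vertices of the other two classes.

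The vertex $u_0$ has $\Omega(n)$ neighbors in every class. By~$(*)$, each set $W_i\cup\{u_0\}$ therefore induces a forest, which has at most $|W_i|$ edges. All other edges join different classes. So $G$ has at most
\[
 \Big\lfloor\frac{(n-1)^2}{3}\Big\rfloor+|W_1|+|W_2|+|W_3|\ =\ \Phi(n)
\]
edges, a contradiction.
\end{proof}

\begin{remark}
Some restriction on $n$ is necessary, since $\sa(5)=10$ while $\Phi(5)=9$. The proof does not give a usable threshold, and we do not know the smallest one.
\end{remark}

\subsection{Diameters and unit distances in strictly convex norms}

Let $a(3)$ be the largest~$k$ for which there are strictly antipodal families of $k$ arbitrarily large sets in~$\RR^3$. The results of \cite{MM,CKSW} give $3\le a(3)\le5$. Swanepoel and Valtr \cite{SV} proved that the maximum number of unit distances among $n$ points, taken over all strictly convex norms on~$\RR^3$, is $(1-1/a(3)+o(1))n^2/2$.

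\begin{corollary}\label{cor:norms}
We have $a(3)=3$. Over all sets of $n$ points and all strictly convex norms on~$\RR^3$, the maximum number of unit distances is $(1/3+o(1))n^2$. For large~$n$, the maximum number of pairs realizing the diameter is exactly~$\Phi(n)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:local}, $G(X)$ contains no $K_{2,2,t,t}$. Hence $a(3)=3$, and the statement on unit distances follows from~\cite{SV}.

Let $X$ have diameter~$1$ in a strictly convex norm, and let $u,v\in X$ have distance~$1$. Some linear function has $u-v$ as its only maximizer on the unit ball, which contains $X-X$. This function shows that $u$ and~$v$ are strictly antipodal.

Conversely, let $X$ be given and put $P=\conv X$. For each vertex of $P-P$, choose a Euclidean ball that contains $P-P$ and has this vertex on its boundary, using opposite balls for opposite vertices. The intersection of these balls is the unit ball of a strictly convex norm. In this norm, every strictly antipodal pair of~$X$ realizes the diameter. Theorem~\ref{thm:main} now gives the last claim.
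\end{proof}

\subsection{Convexly independent midpoints}

Finally we pass from differences to sums. Let $E_3(n)$ be the largest number of pairs that can be selected from $n$ points in~$\RR^3$ so that their midpoints are distinct and are all vertices of their convex hull. The question originates in the work of Halman, Onn and Rothblum on the convex dimension of graphs~\cite{HOR}. Swanepoel and Valtr \cite{SV} proved
\[
 \lfloor n^2/3\rfloor\ \le\ E_3(n)\ \le\ \tfrac38n^2+O(n^{3/2}).
\]
Their lower bound turns out to be asymptotically sharp.

\begin{theorem}\label{thm:midpoints}
$E_3(n)=(1/3+o(1))\,n^2$.
\end{theorem}

\begin{proof}
We may assume that the points are generic. By the Erd\H os--Stone theorem, it suffices to show that the selected pairs cannot contain a complete $4$-partite graph with classes $W_1,\dots,W_4$ of suitable constant sizes $|W_1|\gg|W_2|\gg|W_3|\gg|W_4|\gg1$. Suppose that they do.

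We replace $W_1,\dots,W_4$, in this order, by pairs of twins. A \emph{block} of a class is any single point as long as the class is untreated, and the whole pair afterwards. We maintain the following condition.
\begin{quote}
For blocks $T\subset W_i$ and $T'\subset W_j$ with $i\ne j$, some affine function has $T$ as its set of maximizers in~$W_i$, has $T'$ as its set of maximizers in~$W_j$, is positive on $T\cup T'$, and is negative on the other two classes.
\end{quote}

At the start, let $T=\{u\}$ and $T'=\{v\}$, and take a linear function that is maximized among the selected midpoints only at $(u+v)/2$. Comparing with the midpoints $(w+v)/2$ for $w\notin W_j$ and $(u+w)/2$ for $w\notin W_i$ shows that the condition holds after adding a constant.

To treat $W_j$, form one cone for each block $T$ of each class $W_i$ with $i\ne j$. It consists of the functions that have $T$ as their set of maximizers in~$W_i$, are positive on~$T$, and are negative on the two classes other than $W_i$ and~$W_j$. The number of cones and of conditions is bounded in terms of the current sizes of the classes other than~$W_j$. Lemma~\ref{lem:twins} therefore yields twins in~$W_j$, and the condition persists when we discard the rest of~$W_j$.

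At the end, the four pairs span four separated segments in the sense of Example~\ref{ex:first}. Up to isomorphism there are four tournaments on four vertices. The transitive one and the strongly connected one both contain the pattern $1\to2\to4$, $1\to3\to4$, which that example excludes. Each of the other two consists of a directed triangle together with a source or a sink. With $i+1$ read modulo~$3$ in $\{1,2,3\}$, substituting $\ell_{kl}=\lambda_k-\lambda_l$ gives
\[
 \sum_{i=1}^3\Big(\ell_{i,i+1}(a_4-a_i)+\ell_{4,i+1}(a_i-a_{i+1})\Big)\ =\ 0 .
\]
If $4$ is a source and $1\to2\to3\to1$, all six terms are positive by~\eqref{eq:arrow}. If all arrows are reversed, all six terms are negative. Both cases are impossible.
\end{proof}

\end{document}
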